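\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\bR}{\mathbb R}
\newcommand{\uAA}{\underline{\mathfrak A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{center}
{\Large\bf Scaling limits of Gibbs states and the Cardy\\[6pt]
formula in arbitrary spacetime dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
{\small{\bf Abstract.}
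The partition function of a conformal quantum field theory on the sphere
$S^{d-1}$ is expected to obey
$\log Z(\beta)\sim f\,|S^{d-1}|\,\beta^{1-d}$ at high temperature, with
$0<f<\infty$. For $d\ge3$, the existing general derivations assume
extensivity or a local effective description of the thermal state. We
prove the formula in the operator algebraic setting, in every dimension,
for theories with a stress tensor and a finite partition function in
which the vacuum is the only ground state in the flat space limit. The
Cardy formula for the number of local operators follows. No clustering
of thermal correlations and no a priori growth bound on $Z$ is assumed.
The proof shows that $\beta^d$ times the thermal energy is monotone up to
an error given by local energy fluctuations. If these fluctuations are
unbounded at the thermal length scale, a short-distance scaling limit
produces a second ground state.}

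\section{Introduction}

Let $H$ be the Hamiltonian of a $d$-dimensional conformal quantum field
theory on the unit sphere $\Sigma=S^{d-1}$. Its eigenvalues are the
scaling dimensions of the local operators. Put $Z(\beta)=\Tr e^{-\beta H}$,
and let $\cN(D)$ be the number of eigenvalues not exceeding $D$, counted
with multiplicity. It has long been expected that there is a constant
$0<f<\infty$ with
\begin{align}
\log Z(\beta)&\sim f\,|\Sigma|\,\beta^{1-d}&&(\beta\to0),\label{SB}\\
\log\cN(D)&\sim\tfrac{d}{d-1}\big((d-1)f|\Sigma|\big)^{1/d}D^{(d-1)/d}
&&(D\to\infty).\label{Cardy}
\end{align}
For $d=2$ this is Cardy's formula \cite{Ca86}, which follows from modular
invariance; see \cite{KL,MZ} for rigorous treatments.

For $d\ge3$ no such symmetry of $Z$ is available, although free fields
can be treated explicitly \cite{Ca91}. The general formula has been
obtained by assuming that the free energy is extensive \cite{PRER,Sh},
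that fluid dynamics applies \cite{BLLM}, or that the theory reduced on the
thermal circle is gapped and therefore has a local effective action
\cite{BLOS}. The last approach is the most complete, and it also predicts
corrections. The size of $f$ is the subject of recent conjectures
\cite{HS,KT}. In the algebraic approach, growth conditions of this kind
appear as hypotheses \cite{BW,BDL}. To our knowledge, neither the
existence of $\lim\beta^{d-1}\log Z(\beta)$ nor the bound
$\log Z(\beta)=O(\beta^{1-d})$ has been proved from general principles for
$d\ge3$. Locality, conformal covariance and finiteness of $Z$ do not
suffice: for a generalized free field, $\log Z$ is of order $\beta^{-d}$.

Here we prove \eqref{SB} and \eqref{Cardy} for theories which have a
stress tensor and in which the vacuum is the only ground state in the flat
space limit (Theorem~\ref{main}). The second assumption is qualitative,
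and it is our formulation of the absence of a moduli space of vacua. In
fact we only have to exclude ground states that are reached from the Gibbs
states at a vanishing cost in free energy. We also give a criterion which
makes no assumption on ground states (Theorem~\ref{crit}).

The proof has two parts. First, $H$ and certain other conformal generators
$M_1,\dots,M_d$ are the integrals of the same energy density against the
functions $1$ and $x_1,\dots,x_d$ on $\Sigma$. The thermal fluctuations of
the $M_i$ are fixed by the commutation relations, and reflection
positivity compares them with those of $H$. As a result, $\beta^d$ times
the thermal energy is monotone, up to an error coming from short
distances. A related monotonicity was postulated in \cite{KPS}, and a
conformal sum rule with a weight of the same form underlies the defect
$g$-theorem of \cite{CKR}. Second, we bound the error by means of the
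scaling algebras of Buchholz and Verch \cite{BV} and a quantitative
version of an analyticity argument of Borchers \cite{Bo67}.

Sec.~2 contains the assumptions and the results. In Sec.~3 we establish
reflection positivity of the Gibbs states, and in Sec.~4 we deduce the
monotonicity property. The fluctuation bound is proved in Sec.~5. In
Sec.~6 we add a lower bound on $Z$ and complete the proofs. Some remarks
on what remains open close the paper.

\section{Conformal theories with stress tensor and their ground states}

{\it Notation.} Let $d\ge2$. Spacetime is the cylinder $\bR\times\Sigma$,
where $\Sigma\subset\bR^d$ is the unit sphere, with geodesic distance
$\dist$ and volume $|\Sigma|$. The universal covering $G$ of $SO_0(d,2)$
acts on it by conformal transformations. The double cones are the
transforms under $G$ of the sets
\[
O(x,\theta)=\{(t,y):|t|+\dist(x,y)<\theta\},\qquad
x\in\Sigma,\quad 0<\theta<\pi .
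\]
For $n\in\Sigma$ we put $O_n=O(n,\pi/2)$ and
$\iota_n(t,y)=(-t,\,y-2(n\cdot y)n)$. The Schatten norms are denoted by
$\|\cdot\|_p$, and $\|\cdot\|$ is the operator norm.

\begin{Definition}\label{cft}
A {\em conformal theory with stress tensor} is given by the following
objects and conditions.
\begin{description}
\item[(CFT.1)] There is an isotonous, local net $O\mapsto\cA(O)$ of von
Neumann algebras on a separable Hilbert space $\cH$, $\dim\cH>1$. It is
covariant under a continuous unitary representation $U$ of $G$. The
generator $H$ of the time translations is positive, and there is an
invariant unit vector $\Omega$. For each $x$, the algebras
$\cA(O(x,\theta))$, $\theta<\pi$, generate $B(\cH)$. We write
$\alpha_t=\operatorname{Ad}e^{itH}$ and
$\omega=\langle\Omega,\,\cdot\,\Omega\rangle$.

\item[(CFT.2)] On $\cD=\bigcap_k D(H^k)$ there is a conformally covariant
tensor field $T_{\mu\nu}$ of dimension $d$ with polynomial energy bounds:
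for some integer $m\ge1$,
\[
\|T_{\mu\nu}(F^{\mu\nu})(1+H)^{-m}\|\le\mathrm{const}\cdot\|F\|_{C^m}
\]
for all test tensors supported in $|t|\le1$. For real
$F\in C_c^\infty(\bR\times\Sigma)$, the energy density
$\Theta(F)=T_{00}(F)$ is essentially selfadjoint on $\cD$. Its closure,
denoted by the same symbol, is affiliated with $\cA(O)$ if
$\operatorname{supp}F\subset O$. Let $M_n$ be the generator of the
conformal flow whose vector field at $t=0$ is $(n\cdot y)\partial_t$. Then,
for $h\in C_c^\infty(\bR)$, we have on $\cD$
\begin{equation}\label{charges}
\Theta(h\otimes1)=\int h(t)\,dt\;H,\qquad
\Theta(h\otimes(n\cdot y))=\int h(t)\,\alpha_t(M_n)\,dt .
\end{equation}

\item[(CFT.3)] $\Omega$ is cyclic and separating for $\cA(O_n)$, and the
modular conjugation $J_n$ satisfies $J_n\Theta(F)J_n=\Theta(F\circ\iota_n)$
for real $F$.

\item[(CFT.4)] $Z(\beta)=\Tr e^{-\beta H}<\infty$ for all $\beta>0$.
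\end{description}
\end{Definition}

\noindent{\it Remark.} Equation \eqref{charges} says that $H$ and $M_n$ are
Noether charges of $T_{\mu\nu}$. Condition (CFT.3) is the
Bisognano--Wichmann property, applied to $T_{00}$; for the net itself it
follows from conformal covariance \cite{BGL}. In a theory with Fermi
fields, the conditions refer to the even part.

\medskip
We fix such a theory. The Gibbs state $\omega_\beta$ has density matrix
$\rho=e^{-\beta H}/Z(\beta)$, and $E(\beta)=\omega_\beta(H)$.

Let $0<r\le r_*:=1/10$. We denote by $\cB_r$ the set of real test
functions $F$ which are supported in some box
$\{|t-t_0|\le r,\ \dist(y,x_0)\le r\}$ and satisfy
$\|\nabla^jF\|_\infty\le r^{-j}$ for $0\le j\le m+1$. There are constants
$c_0,K_0$ and $c_1\ge1$, independent of $r$, such that each $F\in\cB_r$
has the following properties.
\begin{itemize}
\item[(a)] $\|\Theta(F)(1+H)^{-m}\|\le c_0\,r^{-m}$.
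\item[(b)] $\|\Theta(F)\Omega\|^2+r^2\|\Theta(\partial_tF)\Omega\|^2\le K_0^2$.
\item[(c)] $F$ is a finite sum $\sum_i\lambda_iF_i$ with $F_i\in\cB_{r/2}$
and $\sum_i|\lambda_i|\le c_1$.
\end{itemize}
Property (a) is the energy bound, and (c) follows from a partition of
unity. For (b), apply the conformal dilation by $r_*/r$ about the centre
of the box. It fixes $\Omega$. Since $T_{\mu\nu}$ has dimension $d$, it
turns $F$ and $r\partial_tF$ into test tensors which are bounded in $C^m$
uniformly in $r$.

Fix an even function $g\in C_c^\infty((-1,1))$ with $g\ge0$ and
$\int g=1$. The energy density averaged over distances of order $r$ is
\[
\Theta_r(x)=\Theta(F_{r,x}),\qquad
F_{r,x}(t,y)=\gamma_r\,g(t/r)\,g(\dist(x,y)/r),
\]
where $\gamma_r$ is chosen so that $\int F_{r,x}=1$. A fixed multiple of
$r^dF_{r,x}$ belongs to $\cB_r$. By rotation invariance and
\eqref{charges}, $\omega_\beta(\Theta_r(x))=E/|\Sigma|$. We write
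\begin{equation}\label{var}
\tilde\Theta_r(x)=\Theta_r(x)-E/|\Sigma|,\qquad
V_\beta(r)=\|\tilde\Theta_r(x)\rho^{1/2}\|_2^2 .
\end{equation}
Thus $V_\beta(r)$ is the thermal variance of $\Theta_r(x)$.

In units of a length $r\to0$, the sphere becomes flat. We describe this
limit by a sequential version of the scaling algebra of \cite{BV}.

\begin{Definition}
Let $x_0\in\Sigma$ and $r_k\to0$. Consider the bounded sequences
$A=(A_k)$ such that $A_k\in\cA(O(x_0,\lambda r_k))$ for some $\lambda$ and
all large $k$, and such that
\[
t\longmapsto\underline\alpha_t(A):=(\alpha_{r_kt}(A_k))_k
\]
is continuous in the supremum norm. Their norm closure is the {\em scaling
algebra} $\uAA$.
\end{Definition}

Normal states $\varphi_k$ on $B(\cH)$ and a free ultrafilter $\mathcal U$
define a state $\varphi(A)=\lim_{\mathcal U}\varphi_k(A_k)$ on $\uAA$. The
choice $\varphi_k=\omega$ gives the vacuum $\omega_0$. We put
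$\hat h(\xi)=\int h(t)e^{i\xi t}dt$, and $S(\cdot\|\cdot)$ denotes relative
entropy.

\begin{Definition}\label{ground}
A state $\varphi$ of this form is a {\em ground state} if
$\varphi(B^*B)=0$ for all energy decreasing elements
\begin{equation}\label{lower}
B=\int h(t)\,\underline\alpha_t(A)\,dt,\qquad A\in\uAA,\quad
\hat h\in C_c^\infty((-\infty,0)).
\end{equation}
It is a {\em thermal ground state} if, in addition, there are
$\beta_k\to0$ with
\begin{equation}\label{cold}
r_k/\beta_k\to0,\qquad
(r_k/\beta_k)\,S(\varphi_k\|\omega_{\beta_k})\to0 .
\end{equation}
We say that {\em the vacuum is the only (thermal) ground state} if, for all
choices of $(r_k)$ and $\mathcal U$, every (thermal) ground state equals
$\omega_0$.
\end{Definition}

The first condition is the usual characterization of ground states
\cite[Prop.~5.3.19]{BR}. Condition \eqref{cold} says that the temperature
$1/\beta_k$ and the excess free energy of $\varphi_k$ are both negligible
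in the unit of energy $1/r_k$. A moduli space of vacua, or a constant
electromagnetic field, gives additional ground states. In theories without
such flat directions none are expected.

\begin{Theorem}\label{main}
Suppose that the vacuum is the only ground state or, more generally, the
only thermal ground state. Then there is a constant $0<f<\infty$ such that
\eqref{SB} and \eqref{Cardy} hold and
\begin{equation}\label{energy}
\lim_{\beta\to0}\beta^dE(\beta)=(d-1)f|\Sigma| .
\end{equation}
Moreover, $\beta^dE(\beta)\le(d-1)f|\Sigma|+C\beta^2$ for some $C$ and all
small $\beta$.
\end{Theorem}

The relative order $\beta^2$ is that of the first curvature correction
predicted in \cite{BLOS}. The next statement involves no assumption on
ground states.

\begin{Theorem}\label{crit}
Suppose that, for some $\varepsilon,\beta_0>0$ with
$\varepsilon\beta_0\le r_*$,
\begin{equation}\label{dini}
\int_0^{\beta_0}\beta^{2d+1}\,V_\beta(\varepsilon\beta)\,d\beta<\infty .
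\end{equation}
Then $f=\lim_{\beta\to0}\beta^{d-1}\log Z(\beta)/|\Sigma|$ exists in
$(0,\infty]$, and \eqref{energy} holds. If $f<\infty$, then \eqref{Cardy}
holds as well.
\end{Theorem}

Dimensional analysis suggests that $V_\beta(\varepsilon\beta)$ is of order
$\beta^{-2d}$. Condition \eqref{dini} allows it to be larger by almost two
powers of $1/\beta$.

\section{Reflection positivity of the Gibbs states}

For lattice systems, reflection positivity of Gibbs states is proved by
factorizing the Hilbert space across the mirror \cite{DLS}. No such
factorization exists here, and we use the natural cone in its place. For
the vacuum state, the corresponding positivity is discussed in \cite{Cas}.

Fix $n\in\Sigma$. Let $\cM=\cA(O_n)$, with modular objects $\Delta,J$, and
put $j(a)=JaJ$. The algebra $M_q(\cM)$ acts standardly on the $q\times q$
matrices with entries in $\cH$. Its natural cone $\cP_q$ is selfdual and
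has two descriptions \cite[Sec.~2.5.4]{BR}. It is the closure of
\[
\{[\Delta^{1/4}a_{kl}\Omega]:[a_{kl}]\in M_q(\cM)_+\},
\]
and it is the closed convex cone generated by the matrices
$[a_kj(a_l)\Omega]$, $a_k\in\cM$. We call $\Phi\in B(\cH)$ {\em completely
positive} if its entrywise action preserves every $\cP_q$. Products and
strong limits of completely positive operators are completely positive.

The first lemma rests on a known relation between the modular operator and
the heat semigroup, cf.\ \cite[Secs.~2 and 3]{BDL}.

\begin{Lemma}\label{cp}
For $s\ge0$, the operator $e^{-sH}$ is completely positive and commutes
with $J$.
\end{Lemma}

\begin{proof}
Let $\theta=\dist(n,y)$ and $v_\pm=t\pm\theta$, so that
$O_n=\{|v_\pm|<\pi/2\}$. The vector field of $H$ is
$\sum_\pm\partial_{v_\pm}$, and that of $M_n$ is
$\sum_\pm\cos v_\pm\,\partial_{v_\pm}$. The generators $H+M_n$ and $H-M_n$
are conjugate to the time translation generator of Minkowski space, so
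they are positive. Translating them in time by $\pi/2$, we obtain positive
generators $P_1,P_2$ with $P_1+P_2=2H$ on $\cD$ and with vector fields
\[
\textstyle\sum_\pm(1-\sin v_\pm)\partial_{v_\pm},\qquad
\sum_\pm(1+\sin v_\pm)\partial_{v_\pm}.
\]
The first flow maps $O_n$ into itself for positive parameters, and the
second does so for negative parameters.

Let $W(s)=e^{isP_1}$ with $s\ge0$. By Borchers' theorem \cite{Bo92},
$JW(s)J=W(-s)$ and
\[
\Delta^{iu}W(s)a\Omega=W(e^{-2\pi u}s)\Delta^{iu}a\Omega,\qquad a\in\cM .
\]
Both sides extend analytically to $-1/2\le\operatorname{Im}u\le0$. At
$u=-i/4$ we find
\[
e^{-sP_1}\Delta^{1/4}a\Omega=\Delta^{1/4}\,W(s)aW(s)^*\,\Omega .
\]
Since $\operatorname{Ad}W(s)$ is a $*$-endomorphism of $\cM$, the first
description of $\cP_q$ shows that $e^{-sP_1}$ is completely positive. It
also commutes with $J$. The same argument applies to $P_2$, with
$W(s)=e^{-isP_2}$ and with $e^{2\pi u}$ in place of $e^{-2\pi u}$. The
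Trotter product formula gives the assertion.
\end{proof}

\begin{Lemma}\label{trace}
If $\Phi$ and $\Psi$ are completely positive Hilbert--Schmidt operators,
then $\Tr(\Phi^*\Psi)\ge0$.
\end{Lemma}

\begin{proof}
Define $\kappa_\Phi\in\cH\otimes\cH$ by
$\langle\psi\otimes J\chi,\kappa_\Phi\rangle=\langle\psi,\Phi\chi\rangle$.
Then $\Tr(\Phi^*\Psi)=\langle\kappa_\Phi,\kappa_\Psi\rangle$. The natural
cone of $\cM\,\overline\otimes\,\cM'$ with respect to $\Omega\otimes\Omega$
is the closure of the set of vectors
\[
X(J\otimes J)X(\Omega\otimes\Omega)
=\sum_{k,l}a_kj(a_l)\Omega\otimes J\,b_kj(b_l)\Omega,
\]
where $X=\sum_ka_k\otimes j(b_k)$ is a finite sum with $a_k,b_k\in\cM$.
Finite sums suffice by Kaplansky's density theorem. The scalar product of
such a vector with $\kappa_\Phi$ is
$\sum_{k,l}\langle a_kj(a_l)\Omega,\Phi\,b_kj(b_l)\Omega\rangle$. This is
the scalar product of two elements of some $\cP_q$, so it is nonnegative.
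By selfduality, $\kappa_\Phi$ lies in the natural cone of
$\cM\,\overline\otimes\,\cM'$. So does $\kappa_\Psi$, and the claim follows.
\end{proof}

Choose an eigenbasis of $H$, and let $p_k$ be the corresponding
eigenvalues of $\rho$. Let $X,Y$ be symmetric operators on $\cD$ for which
$X\rho^{1/2}$ and $Y\rho^{1/2}$ are Hilbert--Schmidt. Their Duhamel
two-point function is
\begin{equation}\label{duh}
(X,Y)=\int_0^1\sum_{k,l}p_k^{1-s}p_l^s\,X_{kl}Y_{lk}\,ds
=\sum_{k,l}\frac{p_k-p_l}{\log p_k-\log p_l}\,X_{kl}\overline{Y_{kl}},
\end{equation}
where the quotient means $p_k$ if $p_k=p_l$. The integrand is continuous in
$s$ by dominated convergence. The form is real, symmetric and positive
semidefinite. Since the logarithmic mean does not exceed the arithmetic
mean,
\begin{equation}\label{duhbound}
|(X,Y)|\le\|X\rho^{1/2}\|_2\,\|Y\rho^{1/2}\|_2 .
\end{equation}

\begin{Proposition}\label{rp}
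If $\dist(x,y)>4r$, then $(\tilde\Theta_r(x),\tilde\Theta_r(y))\ge0$.
\end{Proposition}

\begin{proof}
We first show that $(a,j(a))\ge0$ for selfadjoint $a\in\cM$. Let $q\ge2$
and $\Phi=e^{-\beta H/q}$. For $1\le k,i\le q$, put $a_k^i=a$ if $i=k$ and
$a_k^i=1$ otherwise. Consider the Hilbert--Schmidt operator
\[
\Psi=\sum_{k,l=1}^q a_k^1j(a_l^1)\,\Phi\,a_k^2j(a_l^2)\,\Phi\cdots\Phi\,
a_k^qj(a_l^q).
\]
For a rectangular matrix $X$ over $\cM$, the map
\[
R_X:[\psi_{kl}]\longmapsto
\Big[\sum_{k',l'}X_{kk'}\,j(X_{ll'})\,\psi_{k'l'}\Big]
\]
takes natural cones into natural cones, as one checks on the generators
$[a_kj(a_l)\Omega]$. The operator $\Psi$ is a composition of entrywise
actions of $\Phi$ and of maps $R_X$, where $X$ is first a column, then a
sequence of diagonal matrices, and finally a row. The entrywise action of
$\Psi$ on matrices has the same form, with $X\otimes1$ in place of $X$.
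Hence $\Psi$ is completely positive by Lemma~\ref{cp}. By
Lemma~\ref{trace} and cyclicity of the trace,
\[
0\le\frac{\Tr(\Phi\Psi)}{q^2Z(\beta)}
=\frac1q\sum_{i=0}^{q-1}\Tr\big(\rho^{1-i/q}a\rho^{i/q}j(a)\big).
\]
These Riemann sums converge to $(a,j(a))$ as $q\to\infty$.

Now take $n=(x-y)/|x-y|$. Then $\dist(n,x)<\pi/2-2r$, so $F_{r,x}$ is
supported in $O_n$. Thus $a=\tilde\Theta_r(x)$ is affiliated with $\cM$,
and $j(a)=\tilde\Theta_r(y)$ by (CFT.3). The spectral truncations
$a_k=a\,1_{[-k,k]}(a)$ satisfy $\|(a-a_k)\rho^{1/2}\|_2\to0$. The same holds
for $j(a-a_k)$, because $J$ commutes with $\rho$. By \eqref{duhbound},
$(a,j(a))=\lim_k(a_k,j(a_k))\ge0$.
\end{proof}

\section{Approximate monotonicity of the thermal energy}

The following inequality holds in every conformal theory with stress
tensor.

\begin{Proposition}\label{mono}
Let $u(\beta)=\beta^dE(\beta)$. There is a constant $c$, depending only on
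$d$, such that for all $\beta>0$ and $0<r\le r_*$,
\begin{equation}\label{ode}
u'(\beta)\le2d\,r^2\,\frac{u(\beta)}{\beta}+c\,\beta^d\,r^{d+1}\,V_\beta(r).
\end{equation}
\end{Proposition}

\begin{proof}
Write $M_i$ for $M_n$ when $n$ is the $i$-th coordinate vector. The
commutation relations of the conformal algebra give $M_i=(L_++L_-)/2$,
where $L_+$ and $L_-$ are mutually adjoint on $\cD$ and
\[
[H,L_\pm]=\pm L_\pm,\qquad[L_-,L_+]=2H .
\]
Only matrix elements with $|\log p_k-\log p_l|=\beta$ contribute to
$(M_i,M_i)$. Hence \eqref{duh} gives
\begin{equation}\label{ward}
(M_i,M_i)=\frac1{2\beta}\,\omega_\beta([L_-,L_+])=\frac E\beta .
\end{equation}
Also, $(H-E,H-E)=\omega_\beta(H^2)-E^2=-E'$.

By \eqref{charges} and rotation covariance,
\[
\int_\Sigma\tilde\Theta_r(x)\,dx=H-E,\qquad
\int_\Sigma x_i\,\tilde\Theta_r(x)\,dx=\mu_rM_i,
\]
where
\[
\mu_r=\int F_{r,x}(t,y)\,\cos t\,\cos\dist(x,y)\,dt\,dy .
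\]
Here we used that $F_{r,x}$ is even in $t$, and that the even part of
$\alpha_t(M_i)$ is $M_i\cos t$. Since $\mu_r\ge\cos^2r$, we have
$\mu_r^2\ge1-2r^2$. By the energy bounds, the integrals converge in the norm
$\|\,\cdot\,\rho^{1/2}\|_2$. Summing \eqref{ward} over $i=1,\dots,d$, we
obtain the sum rule
\begin{equation}\label{sumrule}
-E'-\mu_r^2\,d\,\frac E\beta=\int_\Sigma\!\int_\Sigma(1-x\cdot y)\,
(\tilde\Theta_r(x),\tilde\Theta_r(y))\,dx\,dy .
\end{equation}

By Proposition~\ref{rp}, the integrand is nonnegative where
$\dist(x,y)>4r$. The remaining set has measure $O(r^{d-1})$. On it,
$0\le1-x\cdot y\le8r^2$, and the Duhamel function is at least $-V_\beta(r)$
by \eqref{duhbound}. So the right hand side of \eqref{sumrule} is at least
$-c\,r^{d+1}V_\beta(r)$. Since $u'=\beta^d(E'+d\cdot E/\beta)$, the
assertion follows.
\end{proof}

\section{Energy fluctuations at the thermal length scale}

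Uniqueness of the ground state is a statement about bounded observables,
whereas $V_\beta(r)$ could be dominated by rare large values of the energy
density. To pass from the one to the other, we use the noncommutative
$L^p$-norms of the Gibbs state, cf.\ \cite{AM}. For fixed $\beta$ and
$0<s\le\beta$, put
\[
|X|_s=\|X\rho^{s/\beta}\|_{\beta/s}.
\]
Since $\|\rho^{s/\beta}\|_{\beta/s}=1$, H\"older's inequality shows that
$|X|_s$ is nonincreasing in $s$ and that $|X|_s\le\|X\|$. These norms are
invariant under time translations and rotations, and
$|X|_{\beta/2}^2=\omega_\beta(X^*X)$.

We fix three constants. Let $\nu$ be an integer with $2^\nu\ge4^mc_1$, and
put
\begin{equation}\label{consts}
\eta=\tfrac12\,4^{-\nu},\qquad\Lambda=4K_0/\eta .
\end{equation}

The first step is to construct a local cutoff for the energy density. A
spectral projection need not have the continuity required in the scaling
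algebra. We therefore average it over scaled time translations, as in
\cite{BV,DMV}.

\begin{Lemma}\label{cutoff}
Let $F\in\cB_r$ be supported in the box with centre $(0,x_0)$. There is an
operator $b=b(F,r)\in\cA(O(x_0,6r))$, $0\le b\le1$, with these properties:
\begin{itemize}
\item[\rm(i)] $\|(1-b)\Omega\|\le\eta/2$;
\item[\rm(ii)] $t\mapsto\alpha_{rt}(b)$ is smooth in norm, and each
derivative is bounded uniformly in $F$ and $r$;
\item[\rm(iii)] $\|\Theta(F)\alpha_t(b)\|\le2\Lambda$ for $|t|\le r$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $a_t=\alpha_t(\Theta(F))$ and $\dot a_t=\alpha_t(\Theta(-\partial_tF))$.
Define
\[
\mathfrak q(\psi)=\frac1r\int_{-2r}^{2r}
\big(\|a_t\psi\|^2+r^2\|\dot a_t\psi\|^2\big)\,dt,
\]
where a norm is infinite if $\psi$ is not in the relevant domain. We have
$\|a_t\psi\|=\sup|\langle a_t\chi,\psi\rangle|$, the supremum being over unit
vectors $\chi\in\cD$, and likewise for $\dot a_t$. So the integrand is lower
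semicontinuous in $t$ and in $\psi$. By Fatou's lemma, $\mathfrak q$ is a
closed quadratic form. It is finite on $\cD$ and invariant under the
unitaries of $\cA(O(x_0,5r))'$. The associated positive operator $Q$ is
therefore affiliated with $\cA(O(x_0,5r))$.

Let $b_0=1_{[0,\Lambda^2]}(Q)$. By property (b),
$\mathfrak q(\Omega)\le4K_0^2$, and hence
$\|(1-b_0)\Omega\|\le2K_0/\Lambda=\eta/2$. For $\chi\in\cD$ and $\psi\in\cH$,
apply the one-dimensional Sobolev inequality to
$v(t)=\langle a_t\chi,b_0\psi\rangle$. It gives
\[
\sup_{|t|\le2r}|v(t)|^2\le\frac2r\int_{-2r}^{2r}\big(|v|^2+r^2|v'|^2\big)\,dt
\le2\|\chi\|^2\mathfrak q(b_0\psi)\le2\Lambda^2\|\chi\|^2\|\psi\|^2 .
\]
Thus $b_0\cH\subset D(a_t)$ and $\|a_tb_0\|\le2\Lambda$ for $|t|\le2r$.
Equivalently, $\|\Theta(F)\alpha_t(b_0)\|\le2\Lambda$ for these $t$. The
operator $b=\int g(t)\,\alpha_{rt}(b_0)\,dt$ has all the required
properties.
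\end{proof}

For boxes with other centres, $b(F,r)$ is defined by covariance. The next
proposition turns a bound on the cutoff into a bound on the energy density
itself.

\begin{Proposition}\label{apriori}
For each $L\ge1$ there is a constant $K_L$ with the following property. Let
$\beta\le r_*$, and suppose that
\begin{equation}\label{small}
|1-b(F,r)|_{Lr}\le\eta\qquad
\text{for all } r\le\beta/4L \text{ and } F\in\cB_r .
\end{equation}
Then $|\Theta(F)|_{2Lr}\le K_L$ for all $r\le\beta/4L$ and $F\in\cB_r$.
\end{Proposition}

\begin{proof}
For $r\le\beta/4L$ define
\[
n(r)=\sup_{F\in\cB_r}|\Theta(F)|_{2Lr},\qquad
w(r)=\sup_{i\ge0}\,4^{-im}\,n(2^{-i}r).
\]
Put $p=\beta/2Lr\ge2$. By property (a), and since $Z\ge1$,
\[
n(r)\le c_0r^{-m}\,\|(1+H)^me^{-LrH}\|\,\|e^{-LrH}\|_p
\le\mathrm{const}\cdot Z(\beta/2)\,r^{-2m}.
\]
So $w(r)$ is finite. We have to bound it independently of $\beta$ and $r$.

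Fix $F\in\cB_r$, and write $a=\Theta(F)$, $b=b(F,r)$ and $w=w(r)$. Applying
property (c) $i$ times gives
\[
|a|_{2^{1-i}Lr}\le c_1^i\,n(2^{-i}r)\le2^{i\nu}w .
\]
Since $|a|_s$ is nonincreasing in $s$, it follows that
\begin{equation}\label{doubling}
|a|_{\sigma r}\le(4L/\sigma)^\nu\,w,\qquad0<\sigma\le2L .
\end{equation}

Put $\tau=r/\beta$. On the closed triangle with vertices $i$, $-i$ and
$3L/2$, consider
\[
\Psi(z)=a\,\rho^{\tau z}\,b\,\rho^{\tau(2L-z)} .
\]
The operator $a(1+H)^{-m}$ is bounded, and so is $(1+H)^mb(1+H)^{-m}$ by
Lemma~\ref{cutoff}(ii). Hence $\Psi$ is continuous in the norm
$\|\cdot\|_p$ on the triangle, and holomorphic in its interior.

On the base of the triangle, $\Psi(it)=a\,\alpha_{-rt}(b)\,\rho^{1/p}$.
There $\|\Psi\|_p\le2\Lambda$ by Lemma~\ref{cutoff}(iii), and
$|1+z^2|\le1$. For $\sigma=\operatorname{Re}z>0$, H\"older's inequality and
\eqref{doubling} give $\|\Psi(z)\|_p\le(4L/\sigma)^\nu w$. On the two slanted
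sides we have $|1+z^2|\le8L\sigma$. Thus $(1+z^2)^\nu\Psi(z)$ has norm at
most $2\Lambda$ on the base, and at most $(32L^2)^\nu w$ on the rest of the
boundary. Let $\kappa\in(0,1)$ be the harmonic measure of the base at the
point $z=L$; it depends only on $L$. The two-constants theorem yields
\[
\|\Psi(L)\|_p\le C_L\,w^{1-\kappa},\qquad
C_L=(2\Lambda)^\kappa(32L^2)^{\nu(1-\kappa)} .
\]

Next, write
\[
a\rho^{2L\tau}=\Psi(L)+a\rho^{L\tau}\,(1-b)\rho^{L\tau}.
\]
By H\"older's inequality, \eqref{doubling} and \eqref{small}, the last term
has $p$-norm at most $|a|_{Lr}\,|1-b|_{Lr}\le4^\nu\eta\,w=w/2$. We have
proved that
\[
n(r)\le C_L\,w(r)^{1-\kappa}+\tfrac12w(r),\qquad r\le\beta/4L .
\]
Apply this with $2^{-i}r$ in place of $r$, and use
$w(2^{-i}r)\le4^{im}w(r)$. After multiplication by $4^{-im}$, the supremum
over $i$ gives $w(r)\le C_Lw(r)^{1-\kappa}+w(r)/2$. Since $w(r)$ is finite,
we conclude that $n(r)\le w(r)\le(2C_L)^{1/\kappa}$.
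\end{proof}

It remains to show that \eqref{small} can fail only in the presence of a
second ground state.

\begin{Proposition}\label{fluct}
Suppose that the vacuum is the only thermal ground state. Then there are
$\varepsilon,\beta_0,K>0$ such that
\begin{equation}\label{moment}
\|\Theta_{\varepsilon\beta}(x)\rho^{1/2}\|_2\le K\beta^{-d},\qquad
0<\beta\le\beta_0 .
\end{equation}
\end{Proposition}

\begin{proof}
It suffices to find $L$ and $\beta_0$ such that \eqref{small} holds for all
$\beta\le\beta_0$. Indeed, Proposition~\ref{apriori} at $r=\beta/4L$ then
gives \eqref{moment} with $\varepsilon=1/4L$, because a fixed multiple of
$r^dF_{r,x}$ lies in $\cB_r$.

Suppose that there are no such $L$ and $\beta_0$. Taking $L=k=1,2,\dots$, we
find $\beta_k\to0$, $r_k\le\beta_k/4k$ and $F_k\in\cB_{r_k}$ such that
$Y_k=1-b(F_k,r_k)$ satisfies
\[
|Y_k|_{kr_k}>\eta ,
\]
the norm being taken at inverse temperature $\beta_k$. We may assume that
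all boxes have centre $(0,x_0)$. Then $Y=(Y_k)$ belongs to $\uAA$ by
Lemma~\ref{cutoff}(ii).

Let $\rho_k$ be the density matrix of $\omega_{\beta_k}$. Put
$p=\beta_k/kr_k\ge4$, and let $p^*$ be the exponent conjugate to $p/2$; both
depend on $k$. For bounded $X$ we have
$|X|_{kr_k}^2=\|\rho_k^{1/p}X^*X\rho_k^{1/p}\|_{p/2}$. By duality of the
Schatten classes, there is $\sigma_k\ge0$ with $\|\sigma_k\|_{p^*}=1$ such
that $\delta_k=\rho_k^{1/p}\sigma_k\rho_k^{1/p}$ satisfies
\[
\Tr(\delta_kY_k^2)=|Y_k|_{kr_k}^2>\eta^2,\qquad
\Tr(\delta_kX^*X)\le|X|_{kr_k}^2\quad(X\in B(\cH)).
\]
Since $Y_k^2\le1$, this implies $\eta^2<\Tr\delta_k\le1$. Let $\varphi_k$ be
the state with density matrix $\delta_k/\Tr\delta_k$. Then
\begin{equation}\label{dual}
\varphi_k(Y_k^2)\ge\eta^2,\qquad
\varphi_k(X^*X)\le\eta^{-2}|X|_{kr_k}^2 .
\end{equation}
Let $\varphi$ be the limit of the $\varphi_k$ on $\uAA$ along a free
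ultrafilter.

We show that $\varphi$ is a ground state. Let $B$ be as in \eqref{lower},
and define $h_k$ by $\hat h_k(\xi)=e^{k\xi}\hat h(\xi)$. Since $\hat h$ has
compact support in $(-\infty,0)$, we have $\|h_k\|_{L^1}\to0$. Comparison of
matrix elements in an eigenbasis of $H$ gives
\[
B_k\,\rho_k^{1/p}=\rho_k^{1/p}\int h_k(t)\,\alpha_{r_kt}(A_k)\,dt .
\]
Hence $|B_k|_{kr_k}\le\|h_k\|_{L^1}\|A\|\to0$, and $\varphi(B^*B)=0$ by
\eqref{dual}.

Next we verify \eqref{cold}. Clearly $r_k/\beta_k\to0$. The relative
entropy is bounded above by the sandwiched R\'enyi divergence of any order
greater than one \cite{Je}. At order $p^*$, the divergence of $\varphi_k$
from $\omega_{\beta_k}$ is by definition
$\frac p2\log\|\sigma_k/\Tr\delta_k\|_{p^*}$. Therefore
\[
\frac{r_k}{\beta_k}\,S(\varphi_k\|\omega_{\beta_k})
\le\frac{r_k}{\beta_k}\,p\,\log\frac1\eta=\frac1k\log\frac1\eta
\longrightarrow0 .
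\]

So $\varphi$ is a thermal ground state. But $\varphi(Y^2)\ge\eta^2$ by
\eqref{dual}, whereas $\omega_0(Y^2)\le\eta^2/4$ by Lemma~\ref{cutoff}(i).
This contradicts the assumption.
\end{proof}

\section{Existence of the free energy density}

Positivity of $f$ comes from the following lower bound, which does not use
the stress tensor.

\begin{Lemma}\label{positive}
$\liminf_{\beta\to0}\beta^{d-1}\log Z(\beta)>0$.
\end{Lemma}

\begin{proof}
By smearing over $G$, we find a selfadjoint local operator $A$ which is
smooth in norm under the action of $G$ and satisfies
$A\Omega\notin\mathbb C\Omega$. For small $s>0$, the unitary $v=e^{isA}$ has
the same smoothness, and $v\Omega\notin\mathbb C\Omega$. By (CFT.1), there is
a double cone $O(x_0,\theta)$ whose algebra contains $v$ and a projection
$\pi$ with $\omega(v^*\pi v)\ne\omega(\pi)$. Suppose that $\Omega$ or
$v\Omega$ is prepared with equal probability and $\pi$ is measured. Let
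$I_0>0$ be the mutual information between preparation and outcome.

The conformal dilation taking $O(x_0,\theta)$ to $O(x_0,r)$ pulls $H$ back
to a linear combination of $H$ and $M_{x_0}$ with coefficients of order
$1/r$. So the dilated unitary creates from $\Omega$ a vector of mean energy
at most $C/r$. For small $r$, choose $q\ge c'r^{1-d}$ points of $\Sigma$ at
mutual distances at least $3r$, where $c'>0$ depends only on $d$. Place
rotated copies $v_i,\pi_i$ of the dilated operators at these points.

For $I\subset\{1,\dots,q\}$, put $v_I=\prod_{i\in I}v_i$. By locality,
$v_I^*[H,v_I]=\sum_{i\in I}v_i^*[H,v_i]$. Hence the uniform mixture
$\varrho$ of the $2^q$ vectors $v_I\Omega$ has mean energy at most $qC/r$.
Now measure the commuting projections $\pi_i$. The distribution of the
$i$-th outcome depends only on whether $i\in I$, and these $q$ events are
independent. So the outcomes have mutual information at least $qI_0$ with
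$I$. By Holevo's bound, the von Neumann entropy satisfies
$S(\varrho)\ge qI_0$. The Gibbs variational principle gives
\[
\log Z(\beta)\ge S(\varrho)-\beta\Tr(\varrho H)\ge q\,(I_0-C\beta/r).
\]
The choice $r=2C\beta/I_0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Put $r=\varepsilon\beta$ in \eqref{ode}. It follows that
\[
e^{-d\varepsilon^2\beta^2}u(\beta)
-c\,\varepsilon^{d+1}\int_0^\beta s^{2d+1}V_s(\varepsilon s)\,ds
\]
is a nonincreasing function of $\beta\in(0,\beta_0]$. Hence $u(\beta)$
converges to some $u_0\in[0,\infty]$ as $\beta\to0$. Since
\[
\log Z(\beta)=\log Z(\beta_0)+\int_\beta^{\beta_0}u(s)\,s^{-d}\,ds,
\]
we obtain $\beta^{d-1}\log Z(\beta)\to u_0/(d-1)=:f|\Sigma|$. By
Lemma~\ref{positive}, $f>0$.

For $f<\infty$ we use Kohlbecker's Tauberian theorem
\cite[Thm.~4.12.1]{BGT}. For $a>1$ and $0<B<\infty$, it states that
$\log\cN(D)\sim BD^{1/a}$ as $D\to\infty$ if and only if
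\[
\log Z(\beta)\sim(a-1)(B/a)^{a/(a-1)}\beta^{-1/(a-1)}\qquad(\beta\to0).
\]
With $a=d/(d-1)$, this gives \eqref{Cardy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{moment}, we have $V_\beta(\varepsilon\beta)\le K^2\beta^{-2d}$ and
$u(\beta)\le K|\Sigma|$ for $\beta\le\beta_0$. The first bound implies
\eqref{dini}, and the second shows that $f$ is finite. So
Theorem~\ref{crit} gives \eqref{SB}, \eqref{Cardy} and \eqref{energy}.
Inserting both bounds in \eqref{ode} gives $u'(\beta)\le2C\beta$ for some
$C$. Integration from $0$ yields $u(\beta)\le(d-1)f|\Sigma|+C\beta^2$.
\end{proof}

\section*{Concluding Remarks}

Every conformal theory with stress tensor, in the sense of
Definition~\ref{cft}, either obeys the Cardy formula or has a thermal
ground state different from the vacuum. We have not excluded the second
possibility, so the formula is not established without any hypothesis. Nor
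have we checked uniqueness of the ground state in a particular model. By
Theorem~\ref{crit}, however, $\beta^{d-1}\log Z$ can fail to converge in
$(0,\infty]$ only if the local energy fluctuations are so large that the
integral \eqref{dini} diverges.

Finiteness of $Z(\beta)$ was assumed throughout, and our error bound is
one-sided. The formula with angular velocities \cite{BLLM,BLOS} also
remains open. A rotating Gibbs state is not invariant under all the
conjugations $J_n$, so Proposition~\ref{rp} does not apply to it.

\end{document}
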